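\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Squeezing in a nonlocal plate equation]{A short proof of squeezing and torsional stability\\
in a nonlinear nonlocal plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonheure, Gazzola and Moreira dos Santos proved that, under a small load, all the motions of a damped, partially hinged
Berger plate approach each other exponentially fast. Consequently, a periodic load has a unique periodic response and a
symmetric load produces no lasting torsion. We obtain this theorem from one energy identity and one application of Gronwall's lemma, with an
explicit threshold and with the load only small in mean square. The same identity proves their conjecture that the conclusions hold
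for any bounded load when the damping is large. An explicit example shows that they fail in general.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega=(0,\pi)\times(-\ell,\ell)$ be a narrow plate, hinged at $x=0,\pi$ and free at $y=\pm\ell$. In \cite{BGM,FGM} this plate
stands for the deck of a suspension bridge, and its deflection under a load $g$ is governed by the Berger-type problem
\begin{equation}\label{plate}
\left\{
\begin{array}{rl}
u_{tt}+\delta u_t+\Delta^2u+\left[P-S\int_\Omega u_x^2\right]u_{xx}=g & \text{in }\Omega\times(0,\infty)\\
u=u_{xx}=0 & \text{on }\{0,\pi\}\times[-\ell,\ell]\\
u_{yy}+\sigma u_{xx}=u_{yyy}+(2-\sigma)u_{xxy}=0 & \text{on }[0,\pi]\times\{-\ell,\ell\}.
\end{array}\right.
\end{equation}
Here $\delta>0$ is the damping, $S>0$ measures the stretching, and the Poisson ratio is fixed at $\sigma=0.2$. The prestress satisfies
$0\le P<\lambda_1$, where $\lambda_1$ is the least eigenvalue of $\Delta^2$ under these boundary conditions.

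The central stability result of Bonheure, Gazzola and Moreira dos Santos \cite[Theorem 9]{BGM} concerns small loads. It says that any two solutions
approach each other exponentially (the \emph{squeezing property}), that a periodic load has exactly one periodic response, and that torsion dies out if the load
is even in $y$. Their proof starts from an ultimate bound for a perturbed energy, with two regimes for $\delta$. This is
converted into ultimate bounds for several norms of the solution and for an auxiliary linear equation \cite[Lemmas 18--23]{BGM}, which are then applied to a
weighted difference of solutions. The periodic solution is constructed separately, by Galerkin approximation, the Leray--Schauder principle and
a passage to the limit. Ultimate bounds are also the starting point of Fitouri--Haraux \cite{FH} and Haraux \cite{H} for the
Duffing equation, and of Ghisi--Gobbino--Haraux \cite{GGH} for a buckled beam. For loads independent of time, see also \cite{BGLW}.

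We address two questions.
\begin{enumerate}
\item[(a)] Can the theorem be proved without ultimate bounds and without a separate construction of the periodic solution?
\item[(b)] Can large damping replace the smallness of the load, as conjectured in \cite{BGM} after Theorem 11?
\end{enumerate}

Both answers are positive. We factor $\partial_t^2+\delta\partial_t+\alpha\beta=(\partial_t+\alpha)(\partial_t+\beta)$ and absorb the constant $\alpha\beta$ into the
elastic norm. This gives an exact identity between sums of squares. By this identity, the distance of two solutions is controlled by the
\emph{time integral} of their energies, and this integral is controlled by $\int_0^t\|g\|^2_{L^2}$. The squeezing property follows at once.
The other two conclusions are obtained by comparing a solution with its own translate and with its own mirror image. For (b), we add to the
identity its copy with $\alpha$ and $\beta$ exchanged.

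Several ingredients are classical. The unknown $u_t+\alpha u$ is standard for damped waves \cite[Chapter IV]{T}. Time averages of the energy
are used in this way for the Navier--Stokes equations, see e.g.\ \cite{M}, and Serrin \cite{Se} deduced periodic solutions from stability.
The functional used for (b) is a variant of one in Haraux \cite{H}, who covers large damping for the scalar Duffing equation.
We know of no earlier answer to (b) for \eqref{plate}.

Section \ref{setting} fixes the setting and Section \ref{results} contains the statements. The main theorem is completely proved in
Sections \ref{energy} and \ref{proofmain}. The last three sections, which are not needed for it, answer (b) and recover Theorems 6, 10, 11 and 12
of \cite{BGM}. No result of \cite{BGM} is used.

\section{Longitudinal and torsional functions}\label{setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2=L^2(\Omega)$. Let $V=H^2_*(\Omega)$ be the space of
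$H^2$ functions vanishing at $x=0,\pi$. The formula
$$
\|v\|_V^2=\int_\Omega\Big((1-\sigma^2)v_{xx}^2+(v_{yy}+\sigma v_{xx})^2+2(1-\sigma)v_{xy}^2\Big)
$$
defines a Hilbert norm on $V$, equivalent to the $H^2$ norm \cite[Lemma 4.1]{FG}. For $u,v\in V$ we have $(u_x,v_x)=-(u_{xx},v)$ and
\begin{equation}\label{emb}
\|v\|\le\|v_x\|\le\|v_{xx}\|,\qquad(1-\sigma^2)\|v_{xx}\|^2\le\|v\|_V^2,\qquad\lambda_1\|v_x\|^2\le\|v\|_V^2.
\end{equation}
The first chain follows from the Poincar\'e inequality in $x$. The last inequality says that $\lambda_1$ is also the least buckling eigenvalue
\cite[Section 2]{FGM}. Define $A:V\to V'$ and $F:V\to L^2$ by
$$
\langle Au,v\rangle=(u,v)_V-P(u_x,v_x),\qquad F(u)=-S\|u_x\|^2u_{xx}.
$$

\begin{definition}
Let $g\in C^0(\R_+,L^2)$ and $X=C^0(\R_+,V)\cap C^1(\R_+,L^2)\cap C^2(\R_+,V')$. A (weak) solution of \eqref{plate} is a function $u\in X$ such that
\begin{equation}\label{abstract}
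u_{tt}+\delta u_t+Au=g-F(u)\quad\text{in }V'\text{ for all }t\ge0.
\end{equation}
\end{definition}

Each initial datum $(u(0),u_t(0))\in V\times L^2$ gives rise to exactly one solution \cite[Theorem 3]{FGM}.

Put $\tilde u(x,y)=u(x,-y)$. The \emph{longitudinal} and \emph{torsional} parts of $u$ are $u^L=(u+\tilde u)/2$ and $u^T=(u-\tilde u)/2$.
The reflection preserves all the scalar products above and commutes with $F$. Hence, if $g$ is even in $y$ and $u$ is a solution, so is $\tilde u$.

\begin{definition}
The load $g$ makes \eqref{plate} torsionally stable if $\|u^T_t(t)\|+\|u^T(t)\|_V\to0$ as $t\to\infty$ for all solutions $u$, and torsionally unstable otherwise.
\end{definition}

\section{Main results}\label{results}

Throughout, $\delta>0$, $S>0$, $0\le P<\lambda_1$ and $g\in C^0(\R_+,L^2)$. We set
$$
\alpha=\min\left\{\frac\delta2,\frac{\lambda_1-P}{2\delta}\right\},\qquad\beta=\delta-\alpha,\qquad
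\kappa=\frac{(1-\sigma^2)(\lambda_1-P)}{2\lambda_1},\qquad K=\frac{3S}{2\kappa^{3/2}},
$$
so that $0<\alpha\le\beta$ and $\alpha\beta\le(\lambda_1-P)/2$. The size of the load is measured by
$$
\bar g=\limsup_{t\to\infty}\Big(\frac1t\int_0^t\|g(s)\|^2ds\Big)^{1/2}\qquad\text{and}\qquad g_\infty=\limsup_{t\to\infty}\|g(t)\|.
$$

\begin{theorem}\label{main}
Let $g_0=g_0(\delta,S,P,\lambda_1)=\alpha\sqrt{\beta/K}$. If $\bar g<g_0$ and $0<\eta<2\alpha(1-\bar g^2/g_0^2)$, then:
\begin{enumerate}
\item[(i)] any two solutions $u,v$ of \eqref{plate} satisfy
\begin{equation}\label{squeeze}
\lim_{t\to\infty}e^{\eta t}\Big(\|u_t(t)-v_t(t)\|^2+\|u(t)-v(t)\|_V^2\Big)=0;
\end{equation}
\item[(ii)] if $g$ is $\tau$-periodic, there is exactly one periodic solution $U$, of any period; it is $\tau$-periodic, and \eqref{squeeze} holds with
$v=U$ for every solution $u$;
\item[(iii)] if $g$ is even in $y$, it makes \eqref{plate} torsionally stable, and $e^{\eta t}(\|u^T_t\|^2+\|u^T\|_V^2)\to0$ for every solution $u$.
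\end{enumerate}
\end{theorem}

Since $\bar g\le g_\infty$, this contains \cite[Theorem 9]{BGM}, where $g_\infty$ is assumed small. As in \cite{BGM}, the threshold is of order $S^{-1/2}$.
Here the load may even be unbounded.

The next statement answers question (b). Its item (iii) is \cite[Theorem 11]{BGM}.

\begin{theorem}\label{damping}
Let $g_\infty<\infty$ and
$$
\delta>\max\left\{\sqrt{2(\lambda_1-P)},\ \frac{16K\,g_\infty^2}{\lambda_1-P}\right\}.
$$
Then \emph{(i)}, \emph{(ii)} and \emph{(iii)} hold for every $\eta\in(0,2\alpha)$.
\end{theorem}

Note that $K$ does not depend on $\delta$. With no restriction on the size of $g$ or $\delta$, the same identity gives Theorems 12 and 6 of \cite{BGM}.

\begin{proposition}\label{stretch}
If $g$ is even in $y$ and a solution satisfies $\limsup_{t\to\infty}\|u_x(t)\|^2<2\alpha\sqrt\kappa/S$, then $\|u^T_t\|+\|u^T\|_V$ decays exponentially.
\end{proposition}

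\begin{proposition}\label{periodic}
If $g$ is $\tau$-periodic, then \eqref{plate} has a $\tau$-periodic solution.
\end{proposition}

Finally, (i), (ii) and (iii) can all fail. A function $f$ is $\tau$-antiperiodic if $f(t+\tau)=-f(t)$ for all $t$.

\begin{proposition}\label{example}
For all $\delta,S,P$ there are $\tau>0$ and a smooth $\tau$-antiperiodic load, even in $y$, for which \eqref{plate} has two distinct
$\tau$-antiperiodic solutions with nonzero torsional parts. This load makes \eqref{plate} torsionally unstable.
\end{proposition}

In \cite{BGM}, multiplicity is proved for suitable parameters (Theorem 10), while torsional instability is observed numerically.

\section{Energy estimates}\label{energy}

For $v\in V$ put $[v]^2=\langle Av,v\rangle-\alpha\beta\|v\|^2$. Since $P+\alpha\beta\le(\lambda_1+P)/2$, \eqref{emb} gives
\begin{equation}\label{coercive}
\|v\|_V^2\ \ge\ [v]^2\ \ge\ \frac{\lambda_1-P}{2\lambda_1}\|v\|_V^2\ \ge\ \kappa\|v_{xx}\|^2.
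\end{equation}
Therefore, for $w\in X$, the quantity
$$
Q_w=\|w_t+\alpha w\|^2+[w]^2
$$
is equivalent to $\|w_t\|^2+\|w\|_V^2$.

\begin{lemma}\label{identity}
Let $w\in X$ solve $w_{tt}+\delta w_t+Aw=h$ with $h\in C^0(\R_+,L^2)$, and let $z=w_t+\alpha w$. Then $Q_w$ is of class $C^1$ and
\begin{equation}\label{id}
\tfrac12\dot Q_w+\beta\|z\|^2+\alpha[w]^2=(h,z).
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $z_t+\beta z+(A-\alpha\beta)w=h$, and \eqref{id} is its product with $z$. To justify this product, note that $V$ is compactly embedded in $L^2$.
By \eqref{coercive}, $L^2$ has an orthonormal basis $(e_k)\subset V$ with $(A-\alpha\beta)e_k=\mu_ke_k$, $\mu_k>0$, and $[w]^2=\sum\mu_kw_k^2$, where $w_k=(w,e_k)$.
From $\dot w_k=z_k-\alpha w_k$ and $\dot z_k=h_k-\beta z_k-\mu_kw_k$ we get
\begin{equation}\label{idk}
\tfrac12\tfrac d{dt}\big(z_k^2+\mu_kw_k^2\big)+\beta z_k^2+\alpha\mu_kw_k^2=h_kz_k.
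\end{equation}
Integrating over $(0,t)$ and summing over $k$ gives the integral form of \eqref{id}, whose integrands are continuous.
\end{proof}

We need two properties of $F$. Both come from the formula $\|u_x\|^2-\|v_x\|^2=-(u_{xx}+v_{xx},u-v)$. First, for $u\in X$, taking difference quotients
in time gives $\frac d{dt}\|u_x\|^2=-2(u_{xx},u_t)$. Hence
\begin{equation}\label{potential}
(F(u),u_t+\alpha u)=\tfrac S4\tfrac d{dt}\|u_x\|^4+\alpha S\|u_x\|^4.
\end{equation}
Second, for $u,v\in V$ and $w=u-v$,
\begin{equation}\label{difference}
F(v)-F(u)=S\|u_x\|^2w_{xx}-S(u_{xx}+v_{xx},w)\,v_{xx}.
\end{equation}
Let $a=\|u_{xx}\|$ and $b=\|v_{xx}\|$. By \eqref{emb}, the norm of \eqref{difference} is at most $S(a^2+ab+b^2)\|w_{xx}\|\le\frac32S(a^2+b^2)\|w_{xx}\|$.
Thus, by \eqref{coercive},
\begin{equation}\label{lip}
\|F(v)-F(u)\|\le K\big([u]^2+[v]^2\big)[w].
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

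\emph{Proof of (i).} For a solution $u$, put $E_u=Q_u+\frac S2\|u_x\|^4$ and $z=u_t+\alpha u$. Lemma \ref{identity} with $h=g-F(u)$, together with \eqref{potential}, gives
$$
\dot E_u+2\beta\|z\|^2+2\alpha[u]^2+2\alpha S\|u_x\|^4=2(g,z)\le\beta\|z\|^2+\|g\|^2/\beta.
$$
Since $\beta\ge\alpha$, it follows that
\begin{equation}\label{one}
\dot E_u+\alpha E_u\le\|g\|^2/\beta.
\end{equation}
Now let $w=u-v$ be the difference of two solutions and $z=w_t+\alpha w$. Lemma \ref{identity} with $h=F(v)-F(u)$, together with \eqref{lip} and $2[w]\,\|z\|\le Q_w$, gives
\begin{equation}\label{two}
\dot Q_w+2\alpha Q_w\le2\|h\|\,\|z\|\le K(E_u+E_v)\,Q_w.
\end{equation}
By \eqref{one} and $E_u\ge0$, we have $\alpha\int_0^tE_u\le E_u(0)+\beta^{-1}\int_0^t\|g\|^2$, and likewise for $v$. We apply Gronwall's lemma to \eqref{two} and
use $K/(\alpha\beta)=\alpha/g_0^2$. For all $t\ge0$ we obtain
$$
Q_w(t)\le Q_w(0)\,\exp\left(\frac K\alpha\big(E_u(0)+E_v(0)\big)-2\alpha t+\frac{2\alpha}{g_0^2}\int_0^t\|g\|^2\right).
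$$
The exponent is at most $-2\alpha(1-\bar g^2/g_0^2)t+o(t)$, which proves \eqref{squeeze}.

\smallskip
\emph{Proof of (ii).} Take any solution $u$. The translates $u^n=u(\cdot+n\tau)$ are solutions. By (i) for the pair $u^1,u^0$,
$$
Q_{u^{n+1}-u^n}(t)=Q_{u^1-u^0}(t+n\tau)\le Ce^{-\eta n\tau}\qquad\forall t\ge0.
$$
Hence $(u^n,u^n_t)$ converges uniformly in $V\times L^2$ and, by \eqref{abstract}, $u^n_{tt}$ converges locally uniformly in $V'$. The limit $U$ is therefore a solution.
It is $\tau$-periodic because $u^n(\cdot+\tau)=u^{n+1}$, and it attracts all solutions by (i).

Let $W$ be a solution of any period. The function $W(\cdot+\tau)-W$ is periodic and tends to $0$ by (i), so it vanishes.
Then $W-U$ is $\tau$-periodic and tends to $0$ by (i), so $W=U$.

\smallskip
\emph{Proof of (iii).} Apply (i) to the solutions $u$ and $\tilde u$, whose difference is $2u^T$. \qed

\section{Proofs of Theorem \ref{damping} and Proposition \ref{stretch}}

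\begin{proof}[Proof of Theorem \ref{damping}]
Items (ii) and (iii) were deduced from (i) alone, so we only prove (i). Since $\delta^2>2(\lambda_1-P)$, we have $\alpha=(\lambda_1-P)/(2\delta)<\delta/4$. Hence
$\beta-\alpha>\delta/2$ and $\alpha\beta\ge(\lambda_1-P)/4$. For two solutions $u,v$, inequality \eqref{one} yields
\begin{equation}\label{ultimate}
\limsup_{t\to\infty}K(E_u+E_v)\le\frac{2Kg_\infty^2}{\alpha\beta}\le\frac{8Kg_\infty^2}{\lambda_1-P}<\frac\delta2<\beta-\alpha.
\end{equation}
Let $w=u-v$, $z=w_t+\alpha w$ and $h=F(v)-F(u)$. By the Cauchy--Schwarz inequality,
$$
-(h,w)=S\big(\|u_x\|^2u_x-\|v_x\|^2v_x,\,u_x-v_x\big)\ge S\big(\|u_x\|^3-\|v_x\|^3\big)\big(\|u_x\|-\|v_x\|\big)\ge0.
$$
The norm $[\,\cdot\,]$ is symmetric in $\alpha,\beta$, and the proof of Lemma \ref{identity} does not use $\alpha\le\beta$. Thus, with $\zeta=w_t+\beta w$ and
$R=\|\zeta\|^2+[w]^2$, we also have
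$$
\tfrac12\dot R+\alpha\|\zeta\|^2+\beta[w]^2=(h,\zeta)=(h,z)+(\beta-\alpha)(h,w)\le(h,z).
$$
We add this to \eqref{id}, and use the last inequality in \eqref{two} and then \eqref{ultimate}. For large $t$,
$$
\tfrac12\tfrac d{dt}(Q_w+R)+\beta Q_w+\alpha R\le2(h,z)\le K(E_u+E_v)Q_w\le(\beta-\alpha)Q_w.
$$
Therefore $Q_w+R=O(e^{-2\alpha t})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stretch}]
Take $v=\tilde u$, so that $w=2u^T$ and $\|v_x\|=\|u_x\|$. Then $h=S\|u_x\|^2w_{xx}$ and, by \eqref{coercive}, inequality \eqref{two} becomes
$\dot Q_w+2\alpha Q_w\le S\kappa^{-1/2}\|u_x\|^2Q_w$. The last coefficient has upper limit less than $2\alpha$.
\end{proof}

\section{Proof of Proposition \ref{periodic}}

Describe the state of a solution by $(u,u_t+\alpha u)\in V\times L^2$, and let $\mathcal C$ be the set of states with $E_u\le\max_t\|g(t)\|^2/(\alpha\beta)$.
This set is nonempty, convex, closed and bounded in $V\times L^2$. It is thus weakly compact there, and compact in $L^2\times V'$. By \eqref{one}, solutions starting in
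$\mathcal C$ remain in $\mathcal C$.

Let $u,v$ be two such solutions, with $w,z,h$ as in \eqref{two}. Denote by $\|f\|_*=(\sum f_k^2/\mu_k)^{1/2}$ the norm of $V'$ dual to $[\,\cdot\,]$. Since
$(w_{xx},\varphi)=(w,\varphi_{xx})$ for $\varphi\in V$, formula \eqref{difference} gives $\|h\|_*\le C\|w\|$, with $C$ independent of $u,v,t$. Dividing \eqref{idk} by $\mu_k$ and summing as before,
we get
$$
\tfrac d{dt}\big(\|z\|_*^2+\|w\|^2\big)\le2\|h\|_*\|z\|_*\le C\big(\|z\|_*^2+\|w\|^2\big).
$$
So the time-$\tau$ map $\mathcal C\to\mathcal C$ is continuous in $L^2\times V'$, and it has a fixed point by Schauder's theorem. By uniqueness for the
initial value problem, the corresponding solution is $\tau$-periodic. \qed

\section{Proof of Proposition \ref{example}}

Like Souplet \cite{So} and \cite{BGM}, we prescribe two solutions and read off the load. With three modes, this can be done in closed form.
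For each $m\ge1$, the operator $\Delta^2$ with the boundary conditions in \eqref{plate} has smooth eigenfunctions $\varphi(y)\sin(mx)$ with $\varphi$ even and with $\varphi$ odd \cite{FG}.
Let $L_1,L_2$ be even ones with $m=1,2$, and let $\Theta$ be an odd one with $m=1$ and eigenvalue $\nu$. Normalize them so that their $x$-derivatives are
orthonormal in $L^2$.

For $\omega>0$ and $\tau=\pi/\omega$, let
$$
\psi(t)=e^{-\frac{\delta}{4\omega}\sin2\omega t}\sin\omega t,\qquad
q(t)=\omega^2-2\delta\omega\sin2\omega t+\tfrac{\delta^2}2\cos2\omega t-\tfrac{\delta^2}4\cos^22\omega t.
$$
Differentiating twice shows that $\ddot\psi+\delta\dot\psi+q\psi=0$. (Up to scaling, $e^{\delta t/2}\psi$ is the resonant function of
Colombini--De Giorgi--Spagnolo \cite{CDS}.) As $\omega\to\infty$, $q\to+\infty$ uniformly while $\psi$ stays bounded. So for large $\omega$ there is a smooth $\tau$-periodic function $r>0$ with
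$$
\nu-P+S(r^2+\psi^2)=q.
$$
The two functions
$$
u^\pm=r(t)\big(L_1\cos\omega t+L_2\sin\omega t\big)\pm\psi(t)\Theta
$$
are $\tau$-antiperiodic, and $\|u^\pm_x\|^2=r^2+\psi^2$. Insert them into the left-hand side of the equation in \eqref{plate}. The coefficient of $\Theta$ is
$\pm(\ddot\psi+\delta\dot\psi+q\psi)=0$. What remains is a smooth $\tau$-antiperiodic combination of $L_1$ and $L_2$, the same for both signs, and we take it as $g$.
Then $g$ is even in $y$ and both $u^\pm$ are solutions. Their torsional parts $\pm\psi\Theta$ do not tend to $0$. \qed

\end{document}
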